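# The sharp threshold for global existence of logarithmic spiral Euler flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeong and Said proved that logarithmic spiral solutions of the 2D Euler equations are global when the angular profile of the vorticity satisfies $\|h_0\|_{L^p}\lesssim p$. We find the exact threshold. For nondecreasing $\Theta$, all data with $\|h_0\|_{L^p}\lesssim\Theta(p)$ are global if and only if $\int^\infty p\,dp/\Theta(p)=\infty$. The critical singularity is therefore $\log^2$, rather than $\log$. Global existence needs only a one-sided condition and allows vortex sheets. We also prove local well-posedness for all Lipschitz stream profiles, and we compute rates of finite-time and infinite-time blow-up. Finally, finite-time blow-up of $L^p$ data forces the circulation to diverge if and only if $p\ge 3/2$.

## 1. Introduction

Fix $\beta\neq0$, and put $a=1+\beta^2$ and $\mathbb T=\mathbb R/2\pi\mathbb Z$. A planar flow with stream function $r^2H(t,\theta-\beta\log r)$ has vorticity $h(t,\theta-\beta\log r)$. The Euler equations become
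$$\partial_th+2Hh'=0,\qquad h=LH:=4H-4\beta H'+aH''\qquad\text{on }\mathbb T. \tag{1}$$
The map $H(t,\theta)\mapsto-H(t,-\theta)$ changes the sign of $\beta$, so **we assume $\beta>0$**. We write
$$v=H',\qquad I(t)=\int_{\mathbb T}h=4\int_{\mathbb T}H .$$
The number $I$ is twice the circulation around the unit circle.

### 1.1 Previous results

System (1) was introduced by Elgindi and Jeong [EJ], who also remarked that it can be solved locally for signed measures. Jeong and Said [JS] proved the following.

* It is locally well-posed in $L^p$, $1\le p\le\infty$, and for atomic measures (their Theorems 1.1 and 1.5).
* Solutions are global if $\|h_0\|_{L^p}\lesssim p$ (Theorem 1.3). Their Remark 1.4 allows $p\log p$, $p\log p\log\log p$, and so on.
* The circulation satisfies $\dot I=-8\beta\int v^2$, and bounded solutions converge weakly to constants (Theorem 1.8).
* An $L^p$ solution either homogenizes, or blows up in finite time, or blows up in infinite time (Theorem 1.10). No $L^p$ example of either kind of blow-up is given.
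* A nonzero finite sum of Dirac masses with $I(0)\le0$ blows up in finite time, with $I\to-\infty$ (Theorem 1.11).

Self-similar sheets are treated in [CKO], and sheets with two branches in [Ch]. For the different system with $\beta=0$, Elgindi, Murray and Said [EMS] proved blow-up for odd profiles with a power singularity. Long-time dynamics for $\beta=0$ are studied in [SEM, CFQ, Su]. To my knowledge, the global existence theorem of [JS] is the best previous one for (1), and no blow-up with $h_0\in L^1$ was known for $\beta\ne0$.

### 1.2 Solutions

The symbol $4-aj^2-4i\beta j$ of $L$ does not vanish for $j\in\mathbb Z$. Let $K$ be the Green function, $LK=\delta_0$, and set
$$G=3aK'-8\beta K,\qquad Q=12K-4\beta K'.$$
These functions are smooth on $(0,2\pi)$ up to the endpoints. From $LK=\delta_0$ we get
$$\int_{\mathbb T}G=-2\beta,\qquad G'=3\delta_0-Q,\qquad aQ'=-4\beta\delta_0+4G+4\beta Q. \tag{2}$$
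For smooth $H$, direct computation gives
$$L\big(\partial_tH+2Hv-G*v^2\big)=\partial_th+2Hh'.$$
So, as in [JS], system (1) can be written as
$$\partial_tH+2HH'=G*(H')^2. \tag{3}$$

A *solution* on $[0,T)$ is a function $H$ that is Lipschitz on $[0,T']\times\mathbb T$ for every $T'<T$ and satisfies (3) almost everywhere. When $h\in L^\infty_tL^1_\theta$, this is the usual weak form of (1).

Every solution gives a weak solution of the Euler equations in velocity form. Away from the origin, this follows by mollifying $H$ in the identity above. The origin is removed by a cutoff, since the velocity is $O(r)$. Uniqueness below always means uniqueness among solutions of (3).

### 1.3 New results

Let $X(t,\alpha)$ be the flow of $2H$, and let $\|\cdot\|_{\mathcal M}$ be the total variation norm.

**Theorem 1 (local theory).** Every $H_0\in W^{1,\infty}(\mathbb T)$ generates a unique maximal solution, on an interval $[0,T_*)$ with $T_*\ge c/\|v_0\|_\infty$. If $T_*<\infty$, then $\int_0^{T_*}\|v\|_\infty\,dt=\infty$.

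If $h_0$ is a finite signed measure, then
$$h(t)=X(t)_\#\Big[\exp\Big(2\int_0^t\bar v(\tau,X(\tau,\cdot))\,d\tau\Big)h_0\Big], \tag{4}$$
where $\bar v$ is the average of the one-sided limits of $v$. Two such solutions satisfy
$$\|(H_1-H_2)(t)\|_\infty\le\|(H_1-H_2)(0)\|_\infty\exp\Big(C\int_0^t(\|h_1\|_{\mathcal M}+\|h_2\|_{\mathcal M})\,d\tau\Big). \tag{5}$$

The first assertion does not require $h_0$ to be a measure. Formula (4) recovers the $L^p$ solutions and the atomic solutions of [JS]. By (4) and (5), their convergence theorem for mollified data holds for every finite measure, on a time interval of length $c/\|h_0\|_{\mathcal M}$.

A *modulus* is a continuous, concave, nondecreasing function $\Omega:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. We say that $v_0$ has *one-sided modulus* $\Omega$ if, for some constant $A$ and some representative of $v_0$,
$$v_0(x)-v_0(y)\le A\,\Omega(y-x)\qquad\text{for all real }x<y. \tag{6}$$
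It has *two-sided modulus* $\Omega$ if the same bound holds for $|v_0(x)-v_0(y)|$.

**Theorem 2 (main theorem).**

**(a)** Let $\Omega$ be a modulus. If
$$\int_0^1\frac{\log(1/\delta)}{\Omega(\delta)}\,d\delta=\infty, \tag{7}$$
then $T_*=\infty$ whenever $v_0$ has one-sided modulus $\Omega$. If (7) fails, some datum with two-sided modulus $\Omega$ has $T_*<\infty$.

**(b)** Let $\Theta:[1,\infty)\to(0,\infty)$ be nondecreasing. If
$$\int_1^\infty\frac{p}{\Theta(p)}\,dp=\infty, \tag{8}$$
then $T_*=\infty$ for every finite measure $h_0$ whose negative part satisfies $\sup_p\|h_0^-\|_{L^p}/\Theta(p)<\infty$. If (8) fails, there is $h_0\le0$ with $\sup_p\|h_0\|_{L^p}/\Theta(p)<\infty$ such that $T_*<\infty$ and $\|h(t)\|_{L^1}\to\infty$ as $t\to T_*$.

For example, growth like $p^2$ or $p^2\log p$ gives global existence, while growth like $p^2(\log p)^{1+\varepsilon}$ permits blow-up.

The transition is visible in an explicit family. Put $m_0=2\pi\operatorname{Var}_{\mathbb T}(G)/\beta$.

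**Theorem 3 (rates).** Let $m\ge m_0$ be an integer, $\ell=2\pi/m$ and $\gamma>0$. Let $h_0$ be $\ell$-periodic, with $h_0(\theta)=-(1+\log(\ell/\theta))^\gamma$ on $(0,\ell)$. With constants depending on $\beta,m,\gamma$:

* if $\gamma<2$, then $T_*=\infty$ and $\|h(t)\|_{L^1}\asymp(1+t)^{\gamma/(2-\gamma)}$;
* if $\gamma=2$, then $T_*=\infty$ and $ce^{ct}\le\|h(t)\|_{L^1}\le Ce^{Ct}$;
* if $\gamma>2$, then $T_*<\infty$ and $\|h(t)\|_{L^1}\asymp(T_*-t)^{-\gamma/(\gamma-2)}$.

**Theorem 4 (trichotomy).** For every $H_0\in W^{1,\infty}$, exactly one of the following holds:

1. $T_*<\infty$;
2. $T_*=\infty$ and $I(t)\to-\infty$;
3. $T_*=\infty$, $\int_0^\infty\|v\|_\infty^2\,dt<\infty$, and $H(t)$ converges to a constant in $W^{1,\infty}$.

If $h_0\ge-\Lambda$ as a distribution, for a constant $\Lambda$, then the third case holds and
$$\int_0^\infty\|v\|_\infty^2\,dt\le C\,(I(0)+2\pi\Lambda). \tag{9}$$

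By Theorems 3 and 4, all three cases occur for data in $\bigcap_{p<\infty}L^p$.

**Theorem 5 (when circulation detects blow-up).** Let $\Omega$ be a modulus.

**(a)** Suppose $\int_0^1\Omega^{-3}=\infty$ and $v_0$ has one-sided modulus $\Omega$. If $T_*<\infty$, then $I(t)\to-\infty$ as $t\to T_*$.

**(b)** Suppose $\int_0^1\Omega^{-3}<\infty$. Then there is $h_0\in L^1$ such that $v_0$ has two-sided modulus $\Omega$, $T_*<\infty$, and $I$ stays bounded.

The implication "$T_*<\infty\Rightarrow I\to-\infty$" holds for all $h_0\in L^p$ if and only if $p\ge3/2$.

### 1.4 Ideas and credit

Here is the heuristic reason for the exponent $2$. Suppose $h_0=-f(\log(1/\theta))$, and the flow has stretched a neighborhood of the singularity by $e^s$. Then $h\approx-f(s)-f'(s)\log(1/\theta)$. The constant part is a rigid rotation and stretches nothing. Hence $\dot s\approx f'(s)$, and the borderline is $f(s)=s^2$.

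For global existence, we upgrade the dissipation of circulation to the bound (9), and transfer that bound to rough data by a stability estimate. For blow-up, we show that under high rotational symmetry $H$ decreases along every trajectory. This controls the distortion of the flow.

Some tools are known. The Lagrangian ODE in a Lipschitz class follows the treatment of the Camassa–Holm equation in [DKT]. Following the extrema of the slope is an idea from [CE]. The circulation identity and the equation for $v$ are in [JS]. The reduction of such a Riccati equation to a linear second-order ODE appears in [SEM] and [SS]. The latter also shows, for the Proudman–Johnson equation, how blow-up depends on the shape of the data near an extremum.

**Notation.** Constants $c,C>0$ depend only on $\beta$ unless stated otherwise. We set
$$n=\|v\|_\infty,\qquad E=\int_{\mathbb T}v^2,\qquad S(t)=\int_0^tn,\qquad B(t)=\int_0^tn^2 .$$

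## 2. Proof of Theorem 1

**Existence and uniqueness.** Consider pairs $(X,U)$ with $X-\mathrm{id},\,U\in W^{1,\infty}(\mathbb T)$ and $\operatorname{ess\,inf}X_\alpha>0$. They form an open set. Write
$$J=X_\alpha,\qquad H=U\circ X^{-1},\qquad w=U_\alpha/J=v\circ X .$$
Define
$$F(\alpha)=\int_{\alpha-2\pi}^{\alpha}G(X(\alpha)-X(\sigma))\,(w^2J)(\sigma)\,d\sigma,$$
$$q(\alpha)=\int_{\alpha-2\pi}^{\alpha}Q(X(\alpha)-X(\sigma))\,(w^2J)(\sigma)\,d\sigma. \tag{10}$$
Thus $F=(G*v^2)\circ X$ and $q=(Q*v^2)\circ X$. By (2),
$$F_\alpha=(3w^2-q)J,\qquad a\,q_\alpha=(4F+4\beta q-4\beta w^2)J,\qquad |F|+|q|\le CE. \tag{11}$$

The arguments of $G$ and $Q$ lie in $(0,2\pi)$, where these functions are Lipschitz. Hence $(X,U)\mapsto F\in W^{1,\infty}$ is bounded and Lipschitz on every set where $J$, $1/J$ and $w$ are uniformly bounded. Picard's theorem gives a unique maximal solution of
$$\dot X=2U,\qquad\dot U=F,\qquad(X,U)(0)=(\mathrm{id},H_0). \tag{12}$$
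The map $(t,\alpha)\mapsto(t,X)$ is locally bi-Lipschitz. So $H=U\circ X^{-1}$ is locally Lipschitz, and it satisfies (3) by the chain rule.

Conversely, let $H$ be a solution, let $X$ be its flow, and put $U=H\circ X$. The flow is bi-Lipschitz, so the chain rule gives the integrated form of (12) for almost every $\alpha$. By continuity it holds for every $\alpha$. Since $U$ and $F$ are locally bounded in $W^{1,\infty}$, the pair $(X,U)$ is locally Lipschitz in time with values in that space. It therefore solves the Banach space ODE (12). This proves uniqueness.

**Continuation.** Differentiating (12) in $\alpha$ gives, in $L^\infty$,
$$\dot J=2wJ,\qquad\dot w=w^2-q. \tag{13}$$
Since $E\le2\pi n^2$, we obtain
$$|\dot n|\le Cn^2,\qquad n(0)e^{-CS}\le n\le n(0)e^{CS},\qquad e^{-2S}\le J\le e^{2S}. \tag{14}$$
If $S$ stays bounded on a finite time interval, so do $J$, $1/J$ and $w$, and the solution extends. This proves the continuation criterion. Together with $\dot n\le Cn^2$, it gives $T_*\ge c/n(0)$.

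**Measures.** If $h_0$ is a measure, then $v_0\in BV$. By (11), $q$ is continuous in time with values in $W^{1,\infty}$. Regard $q$ as given, and solve $\dot w=w^2-q$ in the Banach algebra $BV$. The solution agrees with $w$ by uniqueness in $L^\infty$. It exists up to $T_*$ because $\|w^2\|_{BV}\le2n\|w\|_{BV}$.

Put $Z=4U-4\beta w$ and $\nu=a\,\partial_\alpha w+ZJ\,d\alpha$, so that $h=X_\#\nu$. By (11)–(13), $aq_\alpha=\dot ZJ$. The $BV$ product rule gives $\partial_\alpha(w^2)=2\bar w\,\partial_\alpha w$. Therefore
$$\dot\nu=2a\bar w\,\partial_\alpha w+(-aq_\alpha+\dot ZJ+2wZJ)\,d\alpha=2\bar w\,\nu .$$
This proves (4). In particular, if $h_0\in L^1$, then $w$ is absolutely continuous and
$$h(t,X(t,\alpha))=h_0(\alpha),\qquad a\,w_\alpha=(h_0-4U+4\beta w)J. \tag{15}$$

For (5), put $Y=H_1-H_2$ and $z=v_1+v_2$. Then
$$\partial_tY+2H_1Y'=-2v_2Y+G*(zY')=-2v_2Y+3zY-Q*(zY)-G*(Yz').$$
The right side is bounded by $C(\|h_1\|_{\mathcal M}+\|h_2\|_{\mathcal M})\|Y\|_\infty$. Integrate along the flow of $2H_1$ and apply Gronwall's lemma. ∎

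## 3. Dissipation and the proof of Theorem 4

Integrating (3) over $\mathbb T$ and using (2) gives
$$\dot I=-8\beta E. \tag{16}$$
After integration in time, this $L^2$ dissipation also controls the $L^\infty$ norm of $v$.

**Lemma 6.** For $t<T_*$,
$$c\,(I(0)-I(t))\le B(t)\le n(t)+n(0)+C\,(I(0)-I(t)).$$

*Proof.* The first inequality follows from (16) and $E\le2\pi n^2$.

Let $M_+=\operatorname{ess\,sup}w$ and $M_-=\operatorname{ess\,inf}w$. They are locally Lipschitz in time. Since $v$ has mean zero, $M_-\le0\le M_+$. By (13), uniformly in $\alpha$,
$$w(t+\varepsilon)\ge w(t)+\varepsilon w(t)^2-C\varepsilon E(t)-o(\varepsilon).$$
For small $\varepsilon>0$, the map $x\mapsto x+\varepsilon x^2$ is increasing on $[M_-,M_+]$. Hence $\dot M_\pm\ge M_\pm^2-CE$ almost everywhere, and
$$n^2\le M_+^2+M_-^2\le\frac d{dt}(M_++M_-)+CE .$$
Integrate, using $|M_++M_-|\le n$ and (16). ∎

*Proof of Theorem 4.* The function $I$ is nonincreasing. Suppose that $T_*=\infty$ and $I$ is bounded below. By Lemma 6, $B\le n+A$ for some constant $A$. Thus $\dot B\ge(B-A)_+^2$. Since $B$ is finite for all time, $B\le A$.

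By (14), $\dot n$ is then integrable on $(0,\infty)$. So $n$ has a limit, and this limit is zero because $n\in L^2(0,\infty)$. The mean of $H$ is $I/8\pi$, which converges. This is the third case.

Now let $h_0\ge-\Lambda$. If $H$ solves (3), so does $H(t,\theta-2kt)+k$ for any constant $k$. This adds $4k$ to $h$, so we may assume $\Lambda=0$. Then $h_0$ is a nonnegative measure, and so is $h(t)$ by (4). Consequently
$$0\le I(t)\le I(0),\qquad n(t)\le\|K'\|_\infty I(t).$$
The solution is global by Theorem 1, and Lemma 6 gives (9). ∎

## 4. Global existence

Constant $H_0$ are steady, so assume $n(0)>0$. Then $n>0$ on $[0,T_*)$ by (14).

**Lemma 7.** There is a constant $C_1$ with the following property. If $H$ and $\tilde H$ are solutions on $[0,t]$ and
$$\|\tilde v_0-v_0\|_\infty\,e^{C_1S(t)}<n(0)/2,$$
then $\tilde n\ge n/2$ on $[0,t]$.

*Proof.* Put
$$\rho=\|\log(\tilde J/J)\|_\infty,\qquad d=\|\tilde w-w\|_\infty/n .$$
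As long as $\rho+d\le\frac12$, we have $|\tilde J-J|\le2\rho J$ and $|\tilde w^2-w^2|\le3n^2d$. Since $\int_{\mathbb T} J=2\pi$, the arguments of $Q$ in (10) for the two solutions differ by at most $4\pi\rho$. Hence
$$\|\tilde q-q\|_\infty\le Cn^2(\rho+d).$$
Now (13) and $|\dot n|\le Cn^2$ give, almost everywhere,
$$\dot\rho\le2nd,\qquad\dot d\le Cn(\rho+d).$$
Therefore $\rho+d\le d(0)e^{C_1S}<\frac12$. By continuity this holds on all of $[0,t]$. Finally, $\tilde n\ge(1-d)n$. ∎

**Proposition 8.** Suppose (6) holds with $A=1$. For all $\delta>0$ and $t<T_*$,
$$\Omega(\delta)\,e^{C_1S(t)}<n(0)/2\quad\Longrightarrow\quad B(t)\le C\,\Omega(\delta)/\delta .$$

*Proof.* Put $\Lambda=\Omega(\delta)/\delta$. By concavity, $\Omega(x)\le\Omega(\delta)+\Lambda x$ for all $x\ge0$. Define the periodic function
$$v^\sharp(y)=\sup_{x\le y}\big(v_0(x)-\Lambda(y-x)\big).$$
Then $v_0\le v^\sharp\le v_0+\Omega(\delta)$, and $v^\sharp(y)+\Lambda y$ is nondecreasing.

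Let $\tilde v_0$ be $v^\sharp$ minus its mean, and let $\tilde H_0$ be the primitive of $\tilde v_0$ with mean zero. We have
$$\|\tilde v_0-v_0\|_\infty\le\Omega(\delta),\qquad\tilde v_0'\ge-\Lambda .$$
The second inequality, periodicity and the zero mean give $\|\tilde v_0\|_\infty\le2\pi\Lambda$. Hence $L\tilde H_0\ge-C\Lambda$ and $\tilde I(0)=0$.

By Theorem 4, the solution $\tilde H$ is global and $\int_0^\infty\tilde n^2\le C\Lambda$. By Lemma 7, $n\le2\tilde n$ on $[0,t]$. ∎

*Proof of global existence in Theorem 2(a).* Multiplying $\Omega$ by a constant, we may take $A=1$. Put
$$\delta_k=\exp(-2^k),\qquad\Lambda_k=\Omega(\delta_k)/\delta_k .$$
The function $s\mapsto e^s\Omega(e^{-s})$ is nondecreasing. Substituting $\delta=e^{-s}$ in (7) therefore gives $\sum_k4^k/\Lambda_k=\infty$.

Call $k$ *good* if $\Omega(\delta_k)\le\delta_k^{1/2}$. All other $k$ have $\Lambda_k>\exp(2^{k-1})$ and contribute a finite amount to the sum. So the sum over good $k$ diverges.

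Suppose $T_*<\infty$. Then $S(t)\to\infty$, and we can define $t_k<T_*$ by $C_1S(t_k)=2^{k-2}$. For large good $k$,
$$\Omega(\delta_k)e^{C_1S(t_k)}\le\exp(-2^{k-2})<n(0)/2 .$$
Cauchy–Schwarz and Proposition 8 give
$$c\,4^k=\big(S(t_k)-S(t_{k-1})\big)^2\le(t_k-t_{k-1})B(t_k)\le C(t_k-t_{k-1})\Lambda_k .$$
Thus $\sum_k(t_k-t_{k-1})=\infty$, a contradiction. ∎

*Proof of global existence in Theorem 2(b).* Define
$$\Omega_\Theta(\delta)=\inf_{p\ge1}\Theta(p)\,(\delta/2\pi)^{1-1/p}.$$
This is a modulus, and $\Omega_\Theta(\delta)\ge\Theta(1)\delta/2\pi$ for $\delta\le2\pi$. For the right-continuous representative of $v_0$, the relation $h_0=LH_0$ gives
$$a\,(v_0(x)-v_0(y))\le\int_x^yh_0^-+C\|H_0\|_{W^{1,\infty}}(y-x),\qquad x<y. \tag{17}$$
By Hölder's inequality and periodicity, $v_0$ has one-sided modulus $\Omega_\Theta$. Choosing $p=\log(1/\delta)$ gives
$$\Omega_\Theta(\delta)\le e\,\delta\,\Theta(\log(1/\delta))\qquad(\delta\le1/e). \tag{18}$$
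So (8) implies (7) for $\Omega_\Theta$, and part (a) applies. ∎

## 5. Blow-up

**Proposition 9.** Let $m\ge m_0$ be an integer and $\ell=2\pi/m$. Let $f\in C^2([0,\infty))$ satisfy, for some constant $\kappa$,
$$f\ge0,\qquad f'>0,\qquad|f''|\le\kappa f',\qquad\int_0^\infty f(s)e^{-s}ds<\infty .$$
Let $h_0$ be $\ell$-periodic, with $h_0(\alpha)=-f(\log(\ell/\alpha))$ on $(0,\ell)$. Define $s(t)$ by $f(s(t))=-I(t)/2\pi$. Then
$$\dot s\ge c\,f'(s)\quad\text{on }[0,T_*),\qquad c=c(\beta,m,f)>0 .$$
If moreover $\int_0^\infty ds/f'(s)<\infty$, then $T_*<\infty$ and $\|h(t)\|_{L^1}\to\infty$ as $t\to T_*$.

*Proof.* Constants may depend on $\beta,m,\kappa$. By uniqueness, the solution is $\ell$-periodic. Set
$$V=\sqrt E,\qquad\lambda=-I/2\pi,\qquad D=f'\circ f^{-1}.$$
By (15), $\lambda$ is an average of values of $f$, so $s(t)$ and $D(\lambda)$ are defined. The function $D$ is positive and $\kappa$-Lipschitz. The mean of $4H$ is $-\lambda$. Together with (16), this gives
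$$\dot\lambda=\frac{4\beta}{\pi}V^2,\qquad\|4H+\lambda\|_\infty\le CV. \tag{19}$$
We will show that $V\ge\eta D(\lambda)$ for some fixed $\eta>0$.

*Step 1: $H$ decreases along trajectories.* Comparing a Riemann sum with its integral, we find for almost every $\theta$
$$\sum_{j=0}^{m-1}G(\theta+j\ell)\le-\frac{2\beta}{\ell}+\operatorname{Var}_{\mathbb T}(G)\le-\frac\beta\ell .$$
The last inequality uses $m\ge m_0$. Since $v$ is $\ell$-periodic, it follows that $G*v^2\le-\beta E/2\pi$. By (12) and (19),
$$4\dot U\le-\dot\lambda/2. \tag{20}$$

*Step 2: $V$ controls $h$ away from the ends of a period.* Let $\mathcal A$ be an interval of length at most $\ell$, and let $\varphi$ be the tent function on $\mathcal A$ with integral one. Then
$$\Big|\int\varphi\,(h+\lambda)\Big|=\Big|\int\varphi\,(4H+\lambda-4\beta v)-a\int\varphi'v\Big|\le C|\mathcal A|^{-3/2}V .$$
Write $x(\alpha)=X(t,\alpha)-X(t,0)$. By (15), $h(t,\cdot)$ is increasing on $(X(t,0),X(t,0)+\ell)$. Apply the last estimate to the two parts into which $X(t,\alpha)$ cuts this interval. For $0<\alpha<\ell$ this yields
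$$-C\,x(\alpha)^{-3/2}\,V\le h_0(\alpha)+\lambda\le C\,(\ell-x(\alpha))^{-3/2}\,V. \tag{21}$$

*Step 3: a distortion bound.* Take $0<\eta<V(0)/D(\lambda(0))$. Suppose there is a first time $t$ at which $V(t)=\eta D(\lambda(t))$. The constants below do not depend on $\eta$ or $t$.

Let $\alpha_*$ satisfy $x(\alpha_*)=\ell/2$ at time $t$. By (19) and (21),
$$|h_0(\alpha_*)+\lambda(t)|\le CV(t),\qquad\sup_\alpha|h_0(\alpha_*)-4U(t,\alpha)|\le C_2V(t). \tag{22}$$
For $0<\alpha\le\alpha_*$ and $0\le\tau\le t$, the monotonicity of $h_0$ and (20) give
$$h_0(\alpha)-4U(\tau,\alpha)\le P(\tau):=\Big(C_2V(t)-\tfrac12\big(\lambda(t)-\lambda(\tau)\big)\Big)_+ .$$

The set $\{P>0\}$ is an interval ending at $t$, on which $\lambda(t)-\lambda(\tau)\le2C_2V(t)$. Assume $4\kappa C_2\eta\le1$. By the choice of $t$, on this interval
$$V(\tau)\ge\eta D(\lambda(\tau))\ge V(t)-2\kappa C_2\eta V(t)\ge V(t)/2 .$$
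So $\dot\lambda\ge\beta V(t)^2/\pi$ there, and the interval has length at most $2\pi C_2/(\beta V(t))$. Since $P\le C_2V(t)$,
$$\int_0^tP\,d\tau\le2\pi C_2^2/\beta .$$

Let $0<\alpha_1<\alpha_2\le\alpha_*$. By (13), (15) and $\int_0^\ell J=\ell$,
$$\begin{aligned}\frac a2\log\frac{J(t,\alpha_2)}{J(t,\alpha_1)}&=\int_0^t\!\!\int_{\alpha_1}^{\alpha_2}(h_0-4U)J\,d\alpha\,d\tau+2\beta\int_{\alpha_1}^{\alpha_2}(J(t,\alpha)-1)\,d\alpha\\&\le\ell\int_0^tP\,d\tau+2\beta\ell .\end{aligned}$$
Hence $J(t,\alpha_2)\le C_3J(t,\alpha_1)$.

*Step 4: conclusion.* The distortion bound gives
$$\ell/2=x(\alpha_*)\le(1+C_3)\,x(\alpha_*/2).$$
By (21) and (22), it follows that $h_0(\alpha_*)-h_0(\alpha_*/2)\le CV(t)$.

On the other hand, put $s_*=\log(\ell/\alpha_*)$. Using $|f''|\le\kappa f'$ and then (22),
$$h_0(\alpha_*)-h_0(\alpha_*/2)=f(s_*+\log2)-f(s_*)\ge c\,D(-h_0(\alpha_*))\ge c\,D(\lambda(t))-CV(t).$$
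Therefore $D(\lambda(t))\le C_4V(t)=C_4\eta D(\lambda(t))$. This is impossible if $\eta<1/C_4$.

So for small $\eta$ we have $V\ge\eta D(\lambda)$ on $[0,T_*)$. By (19), $f'(s)\dot s\ge c f'(s)^2$, which is the claimed inequality. It implies $T_*\le c^{-1}\int_0^\infty ds/f'$.

Finally, $h\le0$, so $n\le C\|h\|_{L^1}=C|I|$. If $T_*<\infty$, Theorem 1 forces the monotone quantity $|I|$ to tend to infinity. ∎

*Proof of blow-up in Theorem 2(b).* If (8) fails, the numbers $b_j=4^j/\Theta(2^j)$, $j\ge0$, are summable. Define $f$ by
$$f(0)=0,\qquad\frac1{f'(s)}=\sum_{j\ge0}\frac{2^jb_j}{(2^j+s)^2}.$$
Then
$$\int_0^\infty\frac{ds}{f'(s)}=\sum_jb_j<\infty,\qquad0\le f''(s)\le\frac{2f'(s)}{1+s}.$$
For $2^j\le p\le2^{j+1}$, keeping only the $j$-th term gives $pf'(p)\le18\,\Theta(2^j)\le18\,\Theta(p)$. Hence, for all $s\ge0$ and $p\ge1$,
$$f(s)\le sf'(s)\le18\,\Theta(p)\max(1,s/p)^3\le C\,\Theta(p)\,e^{s/(2p)}.$$
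So Proposition 9 applies to $f$, and its datum blows up in finite time. This datum satisfies
$$\|h_0\|_{L^p}^p=2\pi\int_0^\infty f(s)^pe^{-s}ds\le4\pi\,(C\Theta(p))^p .\qquad∎$$

*Proof of blow-up in Theorem 2(a).* If (7) fails, then $\Theta(p)=e^p\Omega(e^{-p})$ is nondecreasing and violates (8). Take the datum just constructed. Apply (17) and (18) to both $h_0$ and $-h_0$. This gives $|v_0(x)-v_0(y)|\le A\,\Omega(|x-y|)$ for $|x-y|\le1/e$. Larger distances are covered by the boundedness of $v_0$. ∎

## 6. Proof of Theorem 3

Constants may now depend on $\beta,m,\gamma$. Apply Proposition 9 with $f(s)=(1+s)^\gamma$. It gives
$$\|h\|_{L^1}=|I|=2\pi(1+s)^\gamma,\qquad\dot s\ge c(1+s)^{\gamma-1}.$$
For $\gamma\le2$, integration gives the stated lower bounds on $[0,T_*)$. For $\gamma>2$, it gives $T_*<\infty$ and $T_*-t\le C(1+s)^{2-\gamma}$, which is the stated upper bound.

For the reverse bounds, note that $\|h_0\|_{L^p}\le Cp^\gamma$. By Theorem 2, $T_*=\infty$ if $\gamma\le2$. By (18), $v_0$ has a one-sided modulus bounded by $C\delta\log^\gamma(1/\delta)$ for small $\delta$. Apply Proposition 8 with $\log(1/\delta)$ equal to a large constant times $1+S(t)$. This gives
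$$B\le C(1+S)^\gamma. \tag{23}$$
By Cauchy–Schwarz, the time that $1+S$ needs to grow from $\sigma$ to $2\sigma$ is therefore at least $c\sigma^{2-\gamma}$.

If $\gamma<2$, it follows that $1+S\le C(1+t)^{1/(2-\gamma)}$. If $\gamma=2$, it follows that $1+S\le Ce^{Ct}$. Lemma 6 gives $|I|\le C(1+B)$, so (23) yields both upper bounds.

Let $\gamma>2$. Put $k=1/(\gamma-2)$ and $\tau=T_*-t$, so that $\gamma/(\gamma-2)=2k+1$. Since $S\to\infty$, the bound on doubling times gives
$$1+S(t)\ge c_0\tau^{-k}.$$
Lemma 6, the bound $n\le C|I|$ and the upper bound already proved give
$$B\le C|I|\le C\tau^{-2k-1}.$$
Cauchy–Schwarz on dyadic intervals in $\tau$ then gives $1+S(t)\le C_0\tau^{-k}$.

Fix $R>1$ with $C_0R^{-k}\le c_0/2$. For small $\tau$, the function $S$ increases by at least $c_0\tau^{-k}/2$ on $[T_*-R\tau,\,T_*-\tau]$. By Cauchy–Schwarz, $B(t)\ge c\tau^{-2k-1}$. Hence $|I(t)|\ge c\tau^{-2k-1}$. ∎

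## 7. Proof of Theorem 5

Put $y=J^{-1/2}$. By (13),
$$\dot y=-wy,\qquad\ddot y=qy,\qquad y(0)=1,\qquad\dot y(0)=-v_0,\qquad E=\int_{\mathbb T}\dot y^2y^{-4}\,d\alpha. \tag{24}$$
The function $q$ is continuous, so we may use the linear ODE to define $y(t,\alpha)$ for every $\alpha$. For almost every $\alpha$, we have $y\ge e^{-S}>0$ on all of $[0,T_*)$. If $v_0$ is continuous, this holds for every $\alpha$. We use only such labels.

The function $\psi=y\int_0^ty^{-2}d\tau$ solves the same linear ODE, with $\psi(0)=0$ and $\dot\psi(0)=1$.

For two labels $\alpha_1,\alpha_2$, write $y_i=y(t,\alpha_i)$ and $q_i=q(t,\alpha_i)$. The Wronskian $W=y_1\dot y_2-\dot y_1y_2$ satisfies
$$W(0)=v_0(\alpha_1)-v_0(\alpha_2),\qquad\dot W=(q_2-q_1)y_1y_2,\qquad y_2=y_1+y_1\int_0^t\frac W{y_1^2}\,d\tau. \tag{25}$$

### Part (a)

Suppose that $T_*<\infty$ and $I$ is bounded. Constants in this part may depend on the solution. By (11) and (16), $E$ and $\|q\|_\infty$ are integrable on $(0,T_*)$. Gronwall's lemma, applied forward and backward in time, gives
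$$c\le y+|\dot y|\le C,\qquad0\le\psi\le C .$$
At each point either $y\ge c/2$ or $|\dot y|\ge c/2$. Hence $|\dot y|y^{-4}\le C+C\dot y^2y^{-4}$, and so $\frac d{dt}\int y^{-3}\le C(1+E)$. It follows that
$$\int_{\mathbb T}y^{-3}\,d\alpha\le C. \tag{26}$$

Let $\alpha_2=\alpha_1+\delta$ with $0<\delta<1$. By (26) and Hölder's inequality, $\int_{\alpha_1}^{\alpha_2}J\le C\delta^{1/3}$. Since $\beta>0$, (11) gives $q_\alpha\le CEJ$. Therefore $\dot W\le CE\delta^{1/3}$.

Put $\tilde\Omega(\delta)=\Omega(\delta)+\delta^{1/3}$. Then $W\le C\tilde\Omega(\delta)$. By (25) and the bound on $\psi$, we get $y_2\le y_1+C\tilde\Omega(\delta)$. Inserting this in (26),
$$\int_0^1\frac{d\delta}{\big(y(t,\alpha_1)+C\tilde\Omega(\delta)\big)^3}\le C. \tag{27}$$

We have $\int_0^1\tilde\Omega^{-3}=\infty$. Indeed, by dyadic condensation this is equivalent to
$$\sum_j\min\{1,\,2^{-j}\Omega(2^{-j})^{-3}\}=\infty,$$
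which follows from $\int_0^1\Omega^{-3}=\infty$. By monotone convergence, (27) therefore forces $y\ge c$ uniformly. Then $w=-\dot y/y$ is bounded, which contradicts Theorem 1. ∎

### Part (b)

We will choose a small $\eta>0$, and then a much smaller $\varepsilon>0$. Constants do not depend on either. On $[-\pi,\pi]$ set
$$g(\alpha)=\min\{1,\ \Omega(|\alpha|)/\Omega(\varepsilon)\},\qquad v_0=1-g-\mu,$$
where $\mu\in[0,\varepsilon]$ makes the mean of $v_0$ zero. Let $H_0$ be a primitive of $v_0$. The function $v_0$ is absolutely continuous and has two-sided modulus $\Omega$. In particular $h_0\in L^1$. By hypothesis,
$$\zeta:=\int_{-\varepsilon}^{\varepsilon}g^{-3}\,d\alpha\to0\qquad\text{as }\varepsilon\to0 .$$

Write $y_0(t)=y(t,0)$ and $\psi_0(t)=\psi(t,0)$. Let $W(t,\alpha)$ be the Wronskian of the labels $0$ and $\alpha$, so that $W(0,\alpha)=g(\alpha)$. Let $[0,T)$ be the largest interval in $[0,\min(T_*,2))$ on which
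$$\int_0^tE\,d\tau\le\eta,\qquad g/2\le W\le2g\quad\text{for }0<|\alpha|\le\varepsilon. \tag{28}$$
For these $\alpha$ we have $g\ge|\alpha|/\varepsilon$, and $q$ is Lipschitz in $\alpha$. So $W/g$ is continuous in $t<T_*$, uniformly in $\alpha$. Thus $T>0$. If we improve both inequalities in (28) strictly, then $T=\min(T_*,2)$.

*Bounds on $y$.* On $[0,T)$ we have $\int_0^t\|q\|_\infty\le C\eta$. By (24),
$$|y-(1-tv_0)|+|\dot y+v_0|+|\psi-t|\le C\eta. \tag{29}$$
Since $y_0>0$ and $v_0(0)\ge1-\varepsilon$, this forces $T\le3/2$. It also gives $\psi_0\le2$ and $y_0+\psi_0\ge1/2$.

By (25) and (28), $y_0+\frac12g\psi_0\le y\le y_0+2g\psi_0$ for $|\alpha|\le\varepsilon$. Hence
$$\max\{y_0,\ g/4\}\le y\le y_0+4g\qquad(|\alpha|\le\varepsilon). \tag{30}$$

*Improving the bound on $W$.* Let $|\alpha|\le\varepsilon$, and let $\sigma$ lie strictly between $0$ and $\alpha$. Then $g(\sigma)\le g(\alpha)$. By (29) and (30),
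$$y_0\,y(\alpha)\,J(\sigma)\le17\,g(\alpha)/g(\sigma),\qquad w(\sigma)^2\le C\,g(\sigma)^{-2}.$$
By (11), $|q_\alpha|\le C(w^2+E)J$. Now (25) gives $|\dot W(t,\alpha)|\le C(1+E)\,\zeta\,g(\alpha)$. So $|W-g|\le C\zeta g\le g/4$ for small $\varepsilon$.

*Improving the bound on $\int E$.* We estimate $\int_0^T\dot y^2y^{-4}\,dt$ for each label, using (29).

* If $|\alpha|>\varepsilon$, then $y\ge1/2$ and $|\dot y|\le C(\eta+\varepsilon)$. The integral is at most $C(\eta+\varepsilon)^2$.
* If $|\alpha|\le\varepsilon$ and $v_0(\alpha)\le1/4$, then $y\ge1/2$. The integral is at most $C\le Cg^{-3}$.
* If $|\alpha|\le\varepsilon$ and $v_0(\alpha)>1/4$, then $-2\le\dot y<0$. The integral is at most $2\int_0^T(-\dot y)y^{-4}dt\le Cg^{-3}$, by (30).

Integrating in $\alpha$ gives $\int_0^TE\le C(\eta+\varepsilon)^2+C\zeta$. This is at most $\eta/2$ if first $\eta$ and then $\varepsilon$ is chosen small.

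Therefore $T=\min(T_*,2)$. Since $T\le3/2$, we conclude that $T_*\le3/2$. By (16), $0\le I(0)-I(t)\le8\beta\eta$ on $[0,T_*)$. ∎

### The $L^p$ statement

If $p\ge3/2$, then (17) and Hölder's inequality give the one-sided modulus $\delta^{1/3}$, and part (a) applies.

If $1\le p<3/2$, choose $\gamma$ with $1-1/p<\gamma<1/3$, and use part (b) with $\Omega(\delta)=\delta^\gamma$. The datum satisfies $|h_0(\alpha)|\lesssim|\alpha|^{\gamma-1}$, so it lies in $L^p$. ∎
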